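\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\logic}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\ATL}{\logic{ATL}}
\newcommand{\ATLStar}{\logic{ATL^{*}}}
\newcommand{\CTL}{\logic{CTL}}
\newcommand{\LTL}{\logic{LTL}}
\newcommand{\PMS}{\logic{PMS}}
\newcommand{\VPA}{\logic{VPA}}
\newcommand{\VPL}{\logic{VPL}}
\newcommand{\MSO}{\logic{MSO}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Next}{\mathsf{X}}
\newcommand{\Always}{\mathsf{G}}
\newcommand{\Exists}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Ac}{\mathit{Ac}}
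\newcommand{\act}{\mathit{act}}
\newcommand{\Win}{\mathit{Win}}
\newcommand{\Safe}{\mathit{Safe}}
\newcommand{\env}{\mathit{env}}
\newcommand{\sys}{\mathit{sys}}
\newcommand{\tp}{\mathit{tp}}
\newcommand{\Au}{\mathcal{A}}
\newcommand{\Bu}{\mathcal{B}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Du}{\mathcal{D}}
\newcommand{\Fg}{\mathcal{F}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}\ }

\begin{document}

\title[Pushdown multi-agent systems with imperfect information]
{Synthesis and module checking of pushdown multi-agent systems with imperfect information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study games in which the information of a player with perfect recall is given by a two-tape automaton, which accepts the pairs of histories that she cannot tell apart. In this model, due to Berwanger and Doyen, one move may reveal an unbounded amount of information about the past. Whether such games can be solved was left open, even for finite automata. We prove that they can, for every $\omega$-regular objective, and that finite-state strategies suffice. Decidability holds more generally when the automaton and the objective are visibly pushdown. It therefore covers pushdown multi-agent systems whose agents know the height of the stack but not its content. For these systems we decide \ATLStar\ model checking with coalitions that share their information, and module checking against formulas $\E\psi$ with $\psi$ in \LTL. In contrast, already for finite-state systems, module checking against the existential fragment of \CTL\ is undecidable, and so is synthesis for two players with nested information.
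\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\emph{Model checking} asks whether a system meets a temporal specification. When the system is open, so that its behaviour depends on an environment, the question becomes a game. \emph{Module checking}~\cite{KV96} requires the specification to hold however the environment restricts its own choices, and the logics \ATL\ and \ATLStar~\cite{AHK02} express what coalitions of agents can enforce. Games and module checking have both been carried over to pushdown systems, which model recursive programs~\cite{Wal96,BMP10}. Bozzelli, Murano and Peron~\cite{BMP26} brought these lines together. They proved that module checking of pushdown multi-agent systems (\PMS) is \textsc{2Exptime}-complete for \ATL\ and \textsc{4Exptime}-complete for \ATLStar.

Their agents see everything. They name imperfect information as the next step, with memoryless strategies in mind, and recall that hiding the stack leads to undecidability. We consider agents with perfect recall, and ask how general their information can be if verification is to remain decidable.

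\head{Verification under imperfect information}
In the classical model, an \emph{observation function} gives the player one symbol from a finite alphabet at each step. Finite-state games of this kind are decidable~\cite{Rei84,KV00}. So are \CTL\ module checking~\cite{KV97} and games for teams whose information is nested~\cite{PeR79,PnR90}. For pushdown systems, module checking is undecidable when the stack is hidden and decidable when it is visible~\cite{ALMSV13}; see~\cite{MMS20} for strategic logics with a visible stack. For \CTL\ it stays undecidable when only the height of the stack is visible~\cite{Boz11}.

An observation function delivers a bounded amount of information per step. It cannot describe a process that receives the whole log of another process, or a monitor that receives a stack trace. Berwanger and Doyen~\cite{BD20} therefore proposed to specify the indistinguishability relation directly, by a finite automaton that reads two histories in parallel. They showed that this model is strictly more expressive. The subset construction does not apply to it, because the tree of information sets may have unbounded branching. Berwanger, Doyen and Soullard~\cite{BDS23} solved the games that arise from \emph{full-information protocols}, where a fixed set of observers communicate their entire views, and showed that this special case is already non-elementary. The general case was left open~\cite{BD20,BDS23}, and we know of no later solution. Nearby problems are undecidable: Bozzelli, Maubert and Pinchinat~\cite{BMP15} proved this for strategies subject to logical uniformity constraints over regular relations.

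\begin{table}[t]
\centering\small
\begin{tabular}{|l||c|c|c|}
\hline
 & Finite-state, & Two-tape & Two-tape visibly\\
 & observation functions & finite automata & pushdown automata\\
\hline\hline
One player, & decidable & \textbf{decidable} & \textbf{decidable}\\
linear-time objective & \cite{Rei84,KV00} & Corollary~\ref{cor:finite} & Theorem~\ref{thm:main}\\
\hline
\CTL\ module & decidable & \textbf{undecidable} & undecidable\\
checking & \cite{KV97} & Theorem~\ref{thm:undec} & Theorem~\ref{thm:undec}\\
\hline
Two players, & decidable & \textbf{undecidable} & undecidable\\
nested information & \cite{PeR79,PnR90} & Theorem~\ref{thm:undec} & Theorem~\ref{thm:undec}\\
\hline
\end{tabular}
\medskip
\caption{Verification under imperfect information and perfect recall}\label{tab:results}
\end{table}

\head{Our contribution}
We answer the question of Berwanger and Doyen positively. Games whose indistinguishability relation is accepted by a two-tape finite automaton are decidable for all $\omega$-regular objectives, observable or not, and finite-state strategies suffice. We prove this in a pushdown form: both the relation and the objective may be given by visibly pushdown automata. The procedure computes the whole set of winning histories. As a consequence we decide \ATLStar\ model checking, for coalitions that share their information, on \PMS\ whose stack content is hidden or is revealed from time to time. We also decide module checking against formulas $\E\psi$.

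We then show that neither branching-time module checking nor teams with nested information remain decidable in this model, even without a stack. Table~\ref{tab:results} summarizes the results.

The main idea is Lemma~\ref{lem:chain}. Although one move may reveal arbitrarily much, the player's knowledge about a fixed part of the past can increase only a bounded number of times along a play. We use this fact twice: to make the objective observable, and to show that finitely many types determine the future of the game. Several other ingredients are borrowed. The search for a finite bisimulation quotient of the information tree follows~\cite{BDS23}, and our types are the usual bounded-depth types of modal logic. The game with claims about returns is due to Walukiewicz~\cite{Wal96}, and stair conditions to L\"oding, Madhusudan and Serre~\cite{LMS04}. The passage from parity to safety by counters follows~\cite{BJW02}, and the construction of an automaton from congruences follows~\cite{AKMV05}.

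Section~\ref{sec:prelim} defines the games and the verification problems for \PMS. Section~\ref{sec:decision} gives the decision procedures, Section~\ref{sec:undec} proves the undecidability results, and Section~\ref{sec:conc} lists the questions that remain.

\section{Preliminaries}\label{sec:prelim}

For a word $x$ and $0\le t\le|x|$, we write $x[t]$ for the prefix of length $t$, and call $t$ a \emph{position} of $x$.

A \emph{visibly pushdown alphabet} is a finite set $\Sigma$ in which each letter has a \emph{kind}: call, return or internal. The \emph{shape} of a word is its sequence of kinds. Its \emph{height} is the number of calls minus the number of returns, and the height of a position $t$ is that of $x[t]$. A finite word is a \emph{history}, and an infinite word is a \emph{play}, if no position has negative height. A history of height $0$ is \emph{well matched}.

A position $i$ is \emph{open at} $t\ge i$ if no position between $i$ and $t$, inclusive, has smaller height than $i$. A \emph{stair} of a play is a position that is open at all later positions. Every play has infinitely many stairs. If all letters are internal, then all positions are stairs.

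\head{Visibly pushdown automata (\VPA)}
A \VPA\ pushes one symbol on each call, pops one symbol on each return, and does not use its stack on internal letters. It accepts finite words by final states and infinite words by a B\"uchi condition. In both cases we call its language a \VPL. Every regular or $\omega$-regular language is a \VPL. A deterministic \VPA\ \emph{computes} a function on histories if the value depends only on the state reached. Two words of the same shape form one word over the alphabet of pairs of letters of equal kind, so a relation between such words can be a \VPL.

\begin{prop}[\cite{AM04,LMS04}]\label{prop:vpl}
The following statements hold effectively.
\begin{enumerate}
\item The \VPL s of finite or infinite words are exactly the languages definable in monadic second-order logic \textup{(\MSO)} with the relation that matches calls to returns. Their emptiness is decidable.
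\item Every \VPL\ of finite words is accepted by a deterministic \VPA.
\item For every \VPL\ $L$ of plays there is a deterministic \VPA\ whose states are coloured by natural numbers, such that a play is in $L$ iff the highest colour seen at infinitely many of its stairs is even.
\end{enumerate}
\end{prop}

Set variables can encode any word with the same shape as a given one. Hence an \MSO\ formula may quantify over such words, and may test their prefixes for membership in a given \VPL. We use this freely.

\subsection{Games with imperfect information}

\begin{defi}\label{def:game}
A \emph{game} consists of:
\begin{itemize}
\item a visibly pushdown alphabet $\Sigma$ of \emph{moves}, a finite nonempty set $\Ac$ of \emph{actions}, and a map $\act:\Sigma\to\Ac$ such that each action is the image of some internal move;
\item an equivalence relation $\sim$ on histories that relates only histories of the same shape, is a \VPL, and has \emph{perfect recall}: if $xc\sim yc'$ with $c,c'\in\Sigma$, then $x\sim y$ and $\act(c)=\act(c')$;
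\item a \VPL\ $\Omega$ of plays, the \emph{objective}.
\end{itemize}
\end{defi}

In each round the \emph{player} chooses an action and the \emph{opponent} chooses a move with that action. A function on histories is \emph{uniform} if it is constant on each $\sim$-class, and a set is uniform if its characteristic function is. A \emph{strategy} is a uniform function $\sigma$ from histories to actions. A play $\pi$ extending $y$ \emph{obeys $\sigma$ from $y$} if, for all $t\ge|y|$, its $(t+1)$-th move has action $\sigma(\pi[t])$. The strategy \emph{wins from $x$} if, for every $y\sim x$, every play that extends $y$ and obeys $\sigma$ from $y$ is in $\Omega$. We write $\Win$ for the set of histories from which some strategy wins. The \emph{synthesis problem} asks whether $\varepsilon\in\Win$.

When all moves are internal, $\sim$ is accepted by a two-tape finite automaton and $\Omega$ is $\omega$-regular. This is the model of~\cite{BD20}.

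\subsection{Model checking and module checking of \PMS}

A \PMS\ has finite sets of agents, of actions for each agent, of stack symbols, and of control states labelled by sets of atomic propositions. A \emph{full decision} assigns an action to each agent. The transition function takes a control state, a top stack symbol and a full decision, and gives the next control state and the word that replaces the top symbol. We assume that it is total, that it changes the height of the stack by at most one, and that it never removes the bottom symbol.

A move of a \PMS\ is a full decision paired with a kind. A history or play is \emph{legal} if, in the run from the initial configuration, each kind describes the actual change of height. A deterministic \VPA\ that keeps the top symbol in its state recognizes the legal histories and computes the label of the configuration reached.

Each agent $a$ has an equivalence $\sim_a$ on legal histories. It must relate only histories of the same shape, be a \VPL, and have perfect recall with respect to the actions of $a$. Thus an agent knows the height of the stack, but need not know its content. We extend $\sim_a$ to all histories by putting each illegal history in a class of its own.

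\begin{exa}
A monitor sees its own actions and sees when the stack grows or shrinks. It does not see the symbols pushed. Whenever the system enters a control state $\mathsf{dump}$, the monitor is told so and receives the entire stack. This relation is a \VPL: a two-tape \VPA\ simulates both runs, and stores in each cell a bit telling whether the two stacks agree up to that cell. If other agents can push two different symbols at will, a dump at height $h$ has up to $2^h$ distinguishable outcomes. So the relation does not come from an observation function.
\end{exa}

\head{The logic \ATLStar}
Formulas are built from atomic propositions by Boolean connectives, the temporal operators of \LTL, and quantifiers $\Exists{A}$, where $A$ is a set of agents. They are evaluated at a position $t$ of a legal play $\pi$, with the usual clauses for \LTL. In a \emph{state formula} every temporal operator is under a quantifier, so its truth depends only on $\pi[t]$.

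The members of a coalition share their information, as in~\cite{DEG10}, and do not forget the past when a new strategy starts, as in~\cite{BJP14}. Formally, let $\sim_A$ be the intersection of the relations $\sim_a$ for $a\in A$, and let $\sim_\emptyset$ be equality. Then $\Exists{A}\psi$ holds at $\pi[t]$ if there is a $\sim_A$-uniform choice $\sigma$ of joint actions for $A$ with the following property: for every $y\sim_A\pi[t]$, the formula $\psi$ holds at position $t$ of every legal play that extends $y$ and obeys $\sigma$ from $y$.

\head{Module checking}
Let $\env$ be a distinguished agent. An \emph{environment} is a $\sim_\env$-uniform function that assigns to each history a nonempty set of enabled actions of $\env$. Its \emph{execution tree} consists of the legal histories in which $\env$ plays only enabled actions. The \emph{module-checking problem} asks whether every execution tree satisfies a given formula of $\logic{CTL^*}$, under the ordinary semantics on trees. This is an action-based form of the problem in~\cite{KV97}.

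\section{Decision procedures}\label{sec:decision}

Our main result is the following.

\begin{thm}\label{thm:main}
Given a game, one can construct a deterministic \VPA\ accepting $\Win$. In particular, the synthesis problem is decidable. If $\varepsilon\in\Win$, one can also construct a deterministic \VPA\ computing a strategy that wins from $\varepsilon$.
\end{thm}

A \VPA\ over internal letters is a finite automaton, so the finite-state case follows at once.

\begin{cor}\label{cor:finite}
Synthesis is decidable for indistinguishability relations accepted by two-tape finite automata and arbitrary $\omega$-regular objectives. If the player can win, she can win with a finite-state strategy, and such a strategy can be computed.
\end{cor}

\begin{cor}\label{cor:pms}
For \PMS\ with imperfect information as in Section~\ref{sec:prelim}, model checking of \ATLStar\ state formulas is decidable. So is module checking against formulas $\E\psi$ with $\psi$ in \LTL.
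\end{cor}

The proof of Theorem~\ref{thm:main} has five steps. We bound the number of times that knowledge about the past can increase (Subsection~\ref{sec:chain}). We then replace $\Omega$ by an observable stair condition (Subsection~\ref{sec:colour}), and show that finitely many types determine the future of the game (Subsection~\ref{sec:types}). Finally we reduce the stair condition to a safety condition (Subsection~\ref{sec:tame}) and solve safety games (Subsection~\ref{sec:safety}).

Fix a game and a complete deterministic \VPA\ $\Au$ accepting $\sim$.

\subsection{The information tree}\label{sec:chain}

The \emph{information tree} has the $\sim$-classes $[x]$ as nodes, and an edge from $[x]$ to $[xc]$ for every history $xc$ with $c\in\Sigma$. By perfect recall it is a tree, and each edge has a well-defined action and kind. Heights, open positions and stairs therefore make sense along its paths. Each node has finitely many children, including at least one for each action.

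A play $\pi$ \emph{follows} the branch $[\pi[0]],[\pi[1]],\dots$. Call a branch \emph{good} if every play that follows it is in $\Omega$. Strategies are exactly the maps from nodes to actions. So $x\in\Win$ iff the player wins from $[x]$ the following game of perfect information: she picks an action, the opponent picks a child along an edge with that action, and the resulting branch must be good.

We shall replace parts of histories by other words. In a history written as $pus$, we call $u$ the \emph{filler} and $(p,s)$ the \emph{context}. We allow two \emph{regimes}:
\begin{itemize}
\item[(M)] The filler $u$ is well matched.
\item[(P)] The word $p$ is empty, and $s$ is either a history or has the form $wr$, with $w$ well matched and $r$ a return.
\end{itemize}
Fix a regime and the shapes of $p$ and $u$. The \emph{range} is the set of nodes $[p'u's']$ such that $p'$ and $u'$ have these shapes and the decomposition respects the regime. In regime (M) the range is closed under children. In regime (P) it ends with the first return that goes below the height of the filler. Every member of a node $X$ in the range decomposes in the same way. We write $F(X)$ for the set of fillers of these members.

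Two fillers $u,u'$ of the same shape have a \emph{profile} $\rho(u,u')$. In regime (M), it is the map induced by the pair $(u,u')$ on the states of $\Au$. In regime (P), it is the state and the top stack symbol of $\Au$ after reading $(u,u')$, with a special symbol for the empty stack. Let $m$ bound the number of profiles in both regimes. The run of $\Au$ on the contexts depends on the fillers only through their profile. Hence, for contexts $(p,s)$ and $(p',s')$ of the same shape,
\begin{equation}\label{eq:profile}
\rho(u,u')=\rho(v,v')\quad\text{implies}\quad
\bigl(\,pus\sim p'u's'\iff pvs\sim p'v's'\,\bigr).
\end{equation}
Here $u$ and $v$ need not have the same shape.

\begin{lem}\label{lem:chain}
Along a path within the range, the set $F(X)$ never grows and takes at most $m$ values.
\end{lem}
\begin{proof}
Removing the last move from a member of a node gives a member of its parent. So $F$ never grows.

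Let $X_0,\dots,X_k$ be a path in the range, and let $pus$ be a member of $X_k$. Each $X_i$ contains $pus_i$ for some prefix $s_i$ of $s$. A word $u'$ with the shape of $u$ belongs to $F(X_i)$ iff $p'u's'\sim pus_i$ for some context $(p',s')$. By~\eqref{eq:profile}, this depends only on $\rho(u',u)$. Group the words $u'$ into at most $m$ blocks according to $\rho(u',u)$. Then every $F(X_i)$ is a nonempty union of blocks, and a decreasing chain of such sets has at most $m$ members.
\end{proof}

\subsection{Making the objective observable}\label{sec:colour}

\begin{lem}\label{lem:colour}
One can construct a deterministic \VPA\ computing a uniform colouring $\chi$ of histories by natural numbers, such that a branch is good iff the highest colour seen at infinitely many of its stairs is even.
\end{lem}
\begin{proof}
The set of plays that follow a good branch is definable in \MSO. Let $\Du$ be an automaton for it as in Proposition~\ref{prop:vpl}(3), with colours less than $2d$. We shall run $\Du$ on one play that follows the branch. The difficulty is that this play is known only in the limit.

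Order the moves linearly. For a branch $X_0,X_1,\dots$, let $y_t$ be the lexicographically least member of $X_t$. For $i\le t$, the word $y_t[i]$ is the least among the length-$i$ prefixes of members of $X_t$. This set of prefixes never grows with $t$. So $y_t[i]$ is nondecreasing in $t$ and eventually constant. The words $y_t$ therefore converge to a play $y$. Since $y[i]\in X_i$ for all $i$, the play $y$ follows the branch. Thus the branch is good iff $\Du$ accepts $y$.

\head{The colouring}
Let $n_i(t)$ be the number of distinct words among $y_i[i],y_{i+1}[i],\dots,y_t[i]$. If $i$ is open at $t$, then $1\le n_i(t)\le m$, by Lemma~\ref{lem:chain} in regime (P). For $1\le j\le m$, let $e_j(t)$ be the largest position $i$ that is open at $t$ and has $n_i(t)\ge j$. If there is none, let $e_j(t)=0$.

For $t\ge1$, let $t^-$ be the largest position below $t$ that is open at $t$. The positions open at $t$ are $t$ itself and those open at $t^-$. So $e_j(t)\ge e_j(t^-)$ for all $j$, and $e_1(t)=t>e_1(t^-)$. Let $j$ be the largest index with $e_j(t)>e_j(t^-)$. In the run of $\Du$ on $y_t$, let $k$ be the highest colour at a position $i$ that is open at $t$ and satisfies $e_j(t^-)<i\le e_j(t)$. Put
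\[
\chi(X_t)=2dj+k,\qquad \chi(X_0)=0 .
\]

This value depends only on the node $X_t$, and it can be defined in \MSO\ on any member $x$ of $X_t$. Indeed, $y_s$ is the least word equivalent to $x[s]$, and the condition $n_i(t)\ge j$ asserts the existence of $j\le m$ such words with distinct prefixes of length $i$. By Proposition~\ref{prop:vpl}, a deterministic \VPA\ computes $\chi$.

\head{Correctness}
Let $t_0<t_1<\cdots$ be the stairs of the branch. Then $t_\ell^-=t_{\ell-1}$, and the positions open at $t_\ell$ are $t_0,\dots,t_\ell$. For a stair $i$, let $n_i\le m$ be the final value of $n_i(t)$. Let $J$ be the largest number such that $n_i\ge J$ for infinitely many stairs $i$.

For $j>J$, the sequence $e_j(t_\ell)$ is eventually constant. The sequence $e_J(t_\ell)$ is nondecreasing and unbounded. So from some point on, the index used in $\chi(X_{t_\ell})$ is at most $J$, and it equals $J$ exactly when $e_J$ increases.

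For large $\ell$, the stair $i=e_J(t_\ell)$ satisfies $J\le n_i(t_\ell)\le n_i\le J$. The prefix of length $i$ thus never changes after time $t_\ell$, which means that $y_{t_\ell}[i]=y[i]$. Hence, whenever $e_J$ increases late enough, $k$ is the highest colour of $\Du$ on the play $y$ at the stairs in the interval $(e_J(t_{\ell-1}),e_J(t_\ell)]$. These intervals partition a tail of the positions. Let $k^*$ be the highest colour of $\Du$ seen at infinitely many stairs of $y$. It follows that the highest value of $\chi$ seen at infinitely many stairs is $2dJ+k^*$. This number is even iff $\Du$ accepts $y$.
\end{proof}

\subsection{Finitely many types}\label{sec:types}

Let $\lambda$ be any uniform labelling of histories computed by a deterministic \VPA\ $\Bu$. \emph{Bisimilarity} is taken with respect to the labels of nodes and the actions and kinds of edges. A set of nodes is \emph{invariant} if it is closed under bisimilarity.

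An \emph{exit} of a node $X$ is a descendant $Y$ such that $Y$ is the first node on the path from $X$ whose height is smaller than that of $X$. For a set $Z$ of nodes, the \emph{frame} $(X,Z)$ is the subtree rooted at $X$, cut off at the exits of $X$. Each exit is labelled only by whether it belongs to $Z$. The other nodes keep their labels.

\begin{lem}\label{lem:types}
One can compute a number $N$ with the following properties.
\begin{enumerate}
\item[(a)] The well-matched words fall into at most $N$ types. If $u$ and $v$ have the same type and $ps$ is a history, then $[pus]$ and $[pvs]$ are bisimilar.
\item[(b)] The pairs $(x,Z)$, with $x$ a history and $Z$ an invariant set, fall into at most $N$ types. If $(x,Z)$ and $(y,Z')$ have the same type and $s$ is a history, then the node $[xs]$ of the frame $([x],Z)$ is bisimilar to the node $[ys]$ of the frame $([y],Z')$.
\end{enumerate}
\end{lem}
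\begin{proof}
We use regime (M) for (a) and regime (P) for (b). The argument is the same in both cases, and (a) is established first.

\head{Types}
Each filler receives a \emph{tag} from a finite set. In (a), the tag of $u$ is the map that $u$ induces on the states of $\Bu$. In (b), the tag of a history $x$ relative to $Z$ consists of the state of $\Bu$ after $x$ and the set
\[
\{(\tau,r)\mid r\text{ is a return, and }[xwr]\in Z\text{ for some well-matched }w\text{ of type }\tau\}.
\]
By (a) and the invariance of $Z$, the choice of $w$ within its type does not matter. So in both cases the label of a node $[pus]$ in the range is determined by the context and the tag of $u$. Define
\begin{align*}
\tp_0(u)&=\bigl(\text{tag of }u,\ \rho(u,u)\bigr),\\
\tp_{k+1}(u)&=\bigl(\tp_0(u),\ \{(\rho(u,u'),\tp_k(u'))\mid u'\text{ has the shape of }u\}\bigr).
\end{align*}
The type of $u$ is $\tp_m(u)$. The number of types has a computable bound $N$.

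\head{The bisimulation}
Take two fillers of the same type, and consider the two ranges that they determine. In (b), tags are taken relative to $Z$ on the left and to $Z'$ on the right. For a node $X$ in either range, let $\delta(X)$ be the largest number of strict decreases of $F$ on a path from $X$ within that range. By Lemma~\ref{lem:chain}, $\delta(X)<m$.

Relate $X$ in the left range to $Y$ in the right range if there are a context $(p,s)$, fillers $u,v$ and a number $k$ such that
\[
X=[pus],\qquad Y=[pvs],\qquad \tp_k(u)=\tp_k(v),\qquad k\ge\max\{\delta(X),\delta(Y)\}.
\]
The pairs in the statement are related, with $k=m$. Related nodes have the same label. In (b), the profile $\rho(u,u)$ records whether the stack is empty, so the same contexts are allowed on both sides. It remains to match each child $X'$ of $X$ in the range with a child of $Y$; the other direction is symmetric.

\emph{Case 1: $u\in F(X')$.} Then $X'=[p'us'c]$ with $pus\sim p'us'$. Since $\rho(u,u)=\rho(v,v)$, property~\eqref{eq:profile} gives $pvs\sim p'vs'$. So $Y'=[p'vs'c]$ is a child of $Y$, along an edge with the same action and kind. The value of $\delta$ does not increase along edges, so $X'$ and $Y'$ are related with the same $k$.

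\emph{Case 2: $u\notin F(X')$.} Then $\delta(X')<\delta(X)$, and so $k\ge1$. Write $X'=[p'u's'c]$ with $pus\sim p'u's'$. Since $\tp_k(u)=\tp_k(v)$, there is a word $v'$ with the shape of $v$ such that
\[
\rho(v,v')=\rho(u,u')\qquad\text{and}\qquad\tp_{k-1}(v')=\tp_{k-1}(u').
\]
By~\eqref{eq:profile} we have $pvs\sim p'v's'$. So $Y'=[p'v's'c]$ is a child of $Y$, along an edge with the same action and kind. Moreover, $v\notin F(Y')$. Otherwise $p''vs''\sim p'v's'c$ for some context, and~\eqref{eq:profile} would give $p''us''\sim p'u's'c$, contrary to $u\notin F(X')$. Hence $\delta(Y')<\delta(Y)$ as well, and $X'$ and $Y'$ are related with $k-1$.
\end{proof}

When all moves are internal there are no exits. In that case (b) says that the information tree has finitely many subtrees up to bisimilarity.

\subsection{From the stair condition to safety}\label{sec:tame}

Apply Lemma~\ref{lem:types} to the colouring $\chi$ of Lemma~\ref{lem:colour}, and let $N$ be the resulting bound. For a node $X$ and a descendant $Y$, the \emph{stair word} from $X$ to $Y$ lists the colours of those nodes on the path from $X$ to $Y$ that are open at $Y$. A word of colours is \emph{tame} if every factor whose highest colour is odd contains that colour at most $N$ times.

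\begin{lem}\label{lem:tame}
The player wins from a node $X$ iff she has a strategy that keeps the stair word from $X$ to the current node tame forever.
\end{lem}
\begin{proof}
Suppose that a branch through $X$ is not good. Then the highest colour seen at infinitely many stairs is odd, so the stair word from $X$ to a late enough stair is not tame. This proves one direction.

For the converse, let $W$ be the set of nodes from which the player wins. By Lemma~\ref{lem:colour}, goodness depends only on the colours and kinds along a tail of the branch. So $W$ is invariant.

\head{A finite game}
We define a parity game $\Fg$. Its \emph{vertices} are the frames $(X,Z)$ with $Z$ invariant, taken up to bisimilarity. By Lemma~\ref{lem:types}(b) there are at most $N$ of them. The colour of a vertex is the colour of its root, and positions inside a round have colour $0$. In a round from $(X,Z)$, the player picks an action and the opponent picks a child $Y$ of $X$ along an edge with that action.
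\begin{itemize}
\item If the edge is internal, the next vertex is $(Y,Z)$.
\item If the edge is a return, the game ends, and the player wins iff $Y\in Z$.
\item If the edge is a call, the player picks a set $\Cl$ of vertices, her \emph{claim}. The opponent either \emph{jumps} to a vertex of $\Cl$, or \emph{enters} the vertex $(Y,Z_\Cl)$, where $Z_\Cl=\{Y'\mid (Y',Z)\in\Cl\}$.
\end{itemize}
The set $Z_\Cl$ is invariant, because $Z$ is.

These rules do not depend on the frame chosen to represent a vertex. A bisimulation between two frames matches their children, preserving actions and kinds. If it relates two call children, it also matches their exits, and related exits are the roots of bisimilar frames. So related call children give the same entered vertex for every claim. Only this map from claims to vertices matters about a call child. Thus $\Fg$ is a finite parity game, and the player has one positional strategy that wins from all her winning vertices~\cite{EJ91}. We shall not need to compute $\Fg$.

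\head{Claim 1}
If $X\in W$, then the player wins $\Fg$ from $(X,W)$.

\smallskip
Let $\sigma$ win from $X$ in the information tree. The player keeps a frame $(X',Z)$ representing the current vertex, such that $X'$ is reached from $X$ under $\sigma$ and $Z$ contains every exit of $X'$ that can be reached under $\sigma$. This holds initially for $(X,W)$. She plays $\sigma(X')$, and the opponent's choice is represented by a child $Y$ of $X'$.

An internal edge preserves the condition. A return edge leads into $Z$, and she wins. After a call she claims the set of vertices $(Y',Z)$ such that $Y'$ is an exit of $Y$ reachable under $\sigma$. If the opponent enters, then $Z_\Cl$ contains all these exits. If he jumps, she continues from an exit $Y'$ that represents the chosen vertex. In both cases the condition is preserved.

If the play of $\Fg$ is infinite, the nodes $X'$ that she keeps lie on a branch that obeys $\sigma$ from $X$. They are exactly its stairs from $X$ on, since the skipped nodes are those inside calls that return. The branch is good, so she wins. This proves Claim~1.

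\head{Back to the information tree}
Let $X\in W$. The player now uses her positional strategy for $\Fg$. Until an exit of $X$ is reached, she maintains the following property. The nodes from $X$ on that are open at the current node, each paired with a suitable invariant set, form a play of $\Fg$ that starts at $(X,W)$ and obeys the positional strategy.

She plays the action prescribed at the last vertex of this play. After an internal edge she extends the play. After a call she makes the prescribed claim and extends the play by entering.

Consider next a return to a node $Y'$ that closes a call made at a frame $(X',Z)$ of the play, with claim $\Cl$. The last frame of the play has the set $Z_\Cl$. Her strategy in $\Fg$ is winning, so $Y'\in Z_\Cl$, that is, $(Y',Z)\in\Cl$. She deletes everything after that claim and appends the jump to $(Y',Z)$. This restores the property.

Finally, a return to an exit of $X$ leads into $W$, for the same reason. None of the earlier nodes from $X$ on is then open, and she starts afresh from the exit, using Claim~1.

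So every stair word from $X$ is the colour sequence of a finite play of $\Fg$ that starts at a winning vertex and obeys the positional strategy. Suppose that a factor has an odd highest colour that occurs more than $N$ times. Then two of these occurrences are at the same vertex. The opponent could repeat the cycle between them forever and win, a contradiction.
\end{proof}

\subsection{Solving safety games}\label{sec:safety}

\begin{lem}\label{lem:safety}
Let $U$ be a uniform \VPL\ of histories, and let $\Safe$ be the set of histories outside $U$ from which the player can avoid $U$ forever. One can construct a deterministic \VPA\ accepting $\Safe$, and one computing a strategy that stays in $\Safe$.
\end{lem}
\begin{proof}
Label each node by whether it lies in $U$, and let $N'$ be the bound of Lemma~\ref{lem:types} for this labelling. The set $\Safe$ is uniform and invariant. Consider two equivalences.
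\begin{itemize}
\item For well-matched words, let $u\equiv v$ if $pus\in\Safe\iff pvs\in\Safe$ whenever $ps$ is a history. By Lemma~\ref{lem:types}(a), there are at most $N'$ classes.
\item For histories, let $x\simeq y$ if $xs\in\Safe\iff ys\in\Safe$ for all histories $s$. A node of the frame $([x],\Safe)$ is in $\Safe$ iff, from that node, the player can avoid both $U$ and the exits outside $\Safe$. This condition is preserved by bisimilarity of frames. By Lemma~\ref{lem:types}(b), there are at most $N'$ classes.
\end{itemize}
By definition, $\equiv$ is preserved when a word is placed in a well-matched context. Also, for a call $c$, the $\simeq$-class of $yuc$ depends only on $c$, the $\simeq$-class of $y$ and the $\equiv$-class of $u$.

Write each history as $yu$, where $u$ is its longest well-matched suffix. A deterministic \VPA\ can keep the classes of $y$ and $u$ in its state, as follows.
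\begin{itemize}
\item On an internal move $c$, it passes to the classes of $y$ and $uc$.
\item On a call $c$, it pushes its state together with $c$, and passes to the classes of $yuc$ and $\varepsilon$.
\item On a return $r$, it pops the classes of some $y_0$ and $u_0$ together with a call $c$, and passes to the classes of $y_0$ and $u_0cur$.
\end{itemize}
The state determines whether $yu\in\Safe$. So $\Safe$ is accepted by a deterministic \VPA\ with at most $(N')^2$ states and $(N')^2|\Sigma|$ stack symbols.

It remains to find such an automaton. Call a set $I$ of histories \emph{inductive} if it is uniform, is disjoint from $U$, and for each $x\in I$ there is an action all of whose edges from $[x]$ lead into $I$. Every inductive set is contained in $\Safe$, and $\Safe$ is inductive. By Proposition~\ref{prop:vpl}, it is decidable whether a given \VPL\ is inductive. We enumerate the finitely many deterministic \VPA s within the above bounds, and take the union of the inductive languages among them. This union is $\Safe$.

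Finally, order the actions. At $x\in\Safe$, play the least action all of whose edges from $[x]$ lead into $\Safe$. Elsewhere play the least action. This strategy is uniform and definable in \MSO, so a deterministic \VPA\ computes it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $\chi$ and $N$ as in Subsection~\ref{sec:tame}. To record the starting point of a stair word, we let every move carry an optional \emph{mark}, which changes neither its action nor its kind. Position $t$ is marked if the $t$-th move is. Two marked histories are equivalent if they have the same marked positions and their underlying histories are related by $\sim$. This relation again satisfies Definition~\ref{def:game}.

Let $U$ be the set of marked histories whose stair word, from the last marked position to the end, is not tame. If no position is marked, the stair word starts at position $0$. The set $U$ is uniform and definable in \MSO, so Lemma~\ref{lem:safety} computes the corresponding set $\Safe$.

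For a history $x$, let $\hat x$ be $x$ with just its last move marked, and let $\hat\varepsilon=\varepsilon$. We show that $x\in\Win$ iff $\hat x\in\Safe$. If $x\in\Win$, the player uses the strategy of Lemma~\ref{lem:tame} and ignores later marks. Such marks only replace the stair word by one of its suffixes, which is still tame. Conversely, if $\hat x\in\Safe$, her safe strategy against unmarked continuations keeps the stair word from $[x]$ tame. Then $x\in\Win$ by Lemma~\ref{lem:tame}.

So $\Win$ is effectively a \VPL. If $\varepsilon\in\Win$, the strategy of Lemma~\ref{lem:safety}, restricted to unmarked histories, wins from $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pms}]
We show by induction that the legal histories satisfying a state formula form an effectively computable \VPL. Atomic propositions and Boolean connectives are immediate.

For $\Exists{A}\psi$, take the moves of the \PMS\ with optional marks. The action of a move is the joint action of $A$ in it. The relation is $\sim_A$ together with equality of marks. The objective says that, if the play is legal and has a mark, then $\psi$ holds at its first marked position. By the induction hypothesis this is definable in \MSO. A nonempty legal history $x$ satisfies $\Exists{A}\psi$ iff $\hat x\in\Win$ in this game, so Theorem~\ref{thm:main} applies. For the empty history, use the game without marks and evaluate $\psi$ at position $0$.

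For module checking, an execution tree violates $\E\psi$ iff all its paths satisfy $\neg\psi$. This remains true if the environment keeps only its least enabled action at each history. So a violating environment exists iff $\Exists{\env}\neg\psi$ holds at the empty history.
\end{proof}

\begin{rem}
The bounds of Lemma~\ref{lem:types} are towers of exponentials of height $O(m)$, and $m$ is at most exponential in the size of $\Au$. No elementary procedure exists, since the problem is non-elementary already for full-information protocols~\cite{BDS23}.
\end{rem}

\section{Undecidability of branching-time module checking}\label{sec:undec}

The results above concern one player and a condition on single plays. We now show that both restrictions are needed. The \emph{existential fragment} of \CTL\ consists of the formulas whose negation normal form has no universal path quantifier.

\begin{thm}\label{thm:undec}
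The following problems are undecidable, even for finite-state systems and relations accepted by two-tape finite automata.
\begin{enumerate}
\item Module checking against the existential fragment of \CTL.
\item Deciding whether two agents, one of whom has perfect information, can jointly enforce a safety objective, each using a strategy that is uniform for its own relation.
\end{enumerate}
\end{thm}
\begin{proof}
We reduce from the tiling problem. An instance is a finite nonempty set $T$ with relations $H,V\subseteq T^2$. It asks for a map $f:\Nat^2\to T$ such that $(f(i,j),f(i+1,j))\in H$ and $(f(i,j),f(i,j+1))\in V$ for all $i,j$. This is undecidable~\cite{Ber66}. By K\"onig's lemma, a tiling exists iff arbitrarily large squares can be tiled.

Let $D=\{(0,0),(1,0),(0,1)\}$ be the set of \emph{directions}. Call a triple $(t_d)_{d\in D}$ of tiles \emph{compatible} if $(t_{(0,0)},t_{(1,0)})\in H$ and $(t_{(0,0)},t_{(0,1)})\in V$. We may assume that a compatible triple exists.

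\head{The system}
There are two agents, $\env$ and $\sys$, and the stack is not used. The actions of $\env$ are the tiles. An action of $\sys$ either writes a pair of binary digits or chooses a direction. The system starts in a state $\mathsf{write}$ and stays there while $\sys$ writes digits. When $\sys$ chooses a direction $d$, it moves to a state $\mathsf{dir}_d$. From there, if $\env$ plays $t$, it moves to a sink $\mathsf{tile}_t$. Each state is labelled by its name.

Suppose that the first direction in a history is $d$, and that it follows $n$ pairs of digits. These digits spell two numbers $i,j<2^n$, least significant digit first. The \emph{point} of the history is $(i,j)+d$. Two histories are related by $\sim_\env$ if they have the same length, have the same actions of $\env$, and one of the following holds:
\begin{itemize}
\item neither contains a direction;
\item their first directions occur at the same position, and their points are equal.
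\end{itemize}
This is an equivalence with perfect recall. A two-tape finite automaton accepts it, because it can test in parallel, for all nine pairs $(d,d')$, whether $(i,j)+d=(i',j')+d'$. Thus $\env$ learns the point but not the direction.

Under any strategy of $\env$, all histories of length $n$ without a direction are equivalent, by induction on $n$. Consequently, the tile that $\env$ plays after $n$ pairs of digits and a direction depends only on $n$ and the point. Call it $f_n(z)$, where $z$ is the point.

\head{Proof of (1)}
Consider the formula
\[
\theta=\A\Always\Bigl(\mathsf{write}\to
\bigvee_{(t_d)\text{ compatible}}\ \bigwedge_{d\in D}
\A\Next\bigl(\mathsf{dir}_d\to\A\Next\,\mathsf{tile}_{t_d}\bigr)\Bigr).
\]
Suppose that $f$ is a tiling. Let the environment enable one fixed tile before a direction is chosen, and afterwards only the tile of $f$ at the point. Its execution tree satisfies $\theta$.

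Conversely, suppose that some execution tree satisfies $\theta$. Keep only the least enabled action at each history. This gives a strategy, and $\theta$ remains true because it is universal. By $\theta$, the triple $(f_n((i,j)+d))_{d\in D}$ is compatible for all $i,j<2^n$. So arbitrarily large squares can be tiled.

Hence every execution tree satisfies $\neg\theta$ iff there is no tiling, and $\neg\theta$ is in the existential fragment.

\head{Proof of (2)}
Add a third agent $b$ with perfect information, whose actions are the compatible triples. The relation $\sim_\env$ ignores the actions of $b$. In the move in which $\sys$ first chooses a direction $d$, the system stores the component $t_d$ of the triple played simultaneously by $b$. It enters an error state if the next action of $\env$ is not $t_d$. The agents $b$ and $\env$ must avoid this state.

Given a tiling $f$, they succeed as follows. After $(i,j)$ has been written, $b$ plays the triple $(f((i,j)+d))_{d\in D}$. After a direction, $\env$ plays the tile of $f$ at the point.

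Conversely, suppose that they have winning strategies. After $(i,j)$ has been written with $n$ digits, $b$ plays one compatible triple $(t_d)$, while $\sys$ may choose any direction. So $t_d=f_n((i,j)+d)$ for every $d\in D$. Again arbitrarily large squares can be tiled.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have shown that synthesis for one player with perfect recall is decidable whenever her indistinguishability relation and her objective are given by finite automata or, more generally, by visibly pushdown automata. No bound is needed on the information received in one step. The result yields decision procedures for pushdown multi-agent systems with hidden stack content. Branching-time module checking and teams with nested information, which are decidable for finite-state systems with observation functions, become undecidable in this model.

Several questions remain. We have not treated the memoryless variant of pushdown module checking proposed in~\cite{BMP26}. We have not determined the exact complexity when the number of increases of knowledge in Lemma~\ref{lem:chain} is fixed. It would also be interesting to know whether Theorem~\ref{thm:main} extends to higher-order stacks, or to players who do not know how many moves have been made.

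\end{document}
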